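\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{N-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\hu}{\hat{u}}
\newcommand{\hv}{\hat{v}}
\newcommand{\wtg}{\widetilde{G}}
\newcommand{\wth}{\widetilde{H}}
\newcommand{\tga}{\tilde{\gamma}}
\newcommand{\ovom}{\overline{\Omega}}
\newcommand{\dirac}{\mathfrak{d}}
\newcommand{\loc}{\textnormal{loc}}
\newcommand{\dist}{\textnormal{dist}}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}
\title[Blow-up for the nearly critical Lane-Emden system]{A short proof of the blow-up theorems for the \\ Lane-Emden system with nearly critical exponents}
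\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider positive solutions with bounded energy of the Dirichlet problem for
\[-\Delta u = v^p, \qquad -\Delta v = u^q\]
in a smooth bounded convex domain of $\R^N$, as $(p,q)$ tends to the critical hyperbola from the subcritical side.
Kim and Moon proved that such solutions split into finitely many separated bubbles of comparable heights, and they determined the blow-up rates and locations.
We give a short proof of these results. A single evaluation of the local Pohozaev identities is used twice:
first to show that a highest bubble controls the solution on a ball of fixed radius, and then to read off the rates and locations.
Neither the theory of isolated simple blow-up points nor the non-degeneracy of the bubble is needed.
The proof also removes the restrictions $N \ge 4$ and $p > \frac{3}{N-2}$.
\end{abstract}

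\keywords{Lane-Emden system, critical hyperbola, blow-up analysis, Pohozaev identity}
\maketitle

\section{Introduction}
The subject of this paper is the Lane-Emden system
\begin{equation}\label{eq:LE}
\begin{cases}
-\Delta u = v^p, \quad -\Delta v = u^q &\text{in } \Omega,\\
u,\, v > 0 &\text{in } \Omega,\\
u = v = 0 &\text{on } \pa\Omega
\end{cases}
\end{equation}
in a smooth bounded domain $\Omega \subset \R^N$, $N \ge 3$. We fix $p \in (\frac{2}{N-2}, \frac{N+2}{N-2})$ and take $q = q_\e$, where
\begin{equation}\label{eq:qe}
\frac{N}{p+1} + \frac{N}{q_\e+1} = N-2+\e.
\end{equation}
The pair $(p,q_0)$ lies on the critical hyperbola and $p < q_0$. For $\e > 0$, the pair $(p,q_\e)$ is subcritical.
Our aim is a simple derivation of the behavior of the solutions as $\e \to 0$.

\subsection{History and motivations}
By a theorem of Mitidieri \cite{Mi}, problem \eqref{eq:LE} with $q = q_0$ has no solution in a star-shaped domain, so compactness must be lost in the limit.
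For the scalar equation, this loss was described by Han \cite{H} and Rey \cite{R} for least energy solutions, and by Bahri, Li and Rey \cite{BLR} for several bubbles.
Grossi and Takahashi \cite{GT} showed that a convex domain carries only one bubble.
For the system, least energy solutions were analyzed by Guerra \cite{G} and by Choi and Kim \cite{CK}, and multi-bubble solutions were constructed by Kim and Pistoia \cite{KP}.

Arbitrary solutions of bounded energy in convex domains were treated by Kim and Moon \cite[Theorems 1.2--1.4]{KM}; to our knowledge, theirs is the only proof available.
It has three stages. The first adapts Schoen's theory of isolated and isolated simple blow-up points (see \cite{Li, LZ}) to the system.
The second compares the solution with a sum of projected bubbles, using the non-degeneracy theorem of \cite{FKP}.
The third expands the derivative of the energy around this sum, separately in four ranges of $p$.

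We replace the three stages by the following argument.
Take a highest bubble $(U,V)$ and the largest ball on which the rescaled solution stays below $(2U,2V)$.
On this ball the Pohozaev identities pass to the limit by dominated convergence (Lemma \ref{lemma:balance}).
If the ball shrank to a point, their sign would force the rest of the solution to contribute nothing at the scale of the ball.
But any other bubble is at most as high, and so carries at least as much mass $\int u^q$. Hence there is no other bubble nearby, and the ball is not maximal (Proposition \ref{prop:key}).
Once the radius is known to be of order one, the total mass is comparable to that of the highest bubble.
Every bubble is then comparable to the highest one, and the same proposition applies to it.
A second use of Lemma \ref{lemma:balance} gives the rates and locations.

Several ingredients are borrowed. The sign argument goes back to Schoen; see \cite{Li, LZ}, and \cite[Section 3]{KM} for the system.
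A maximal ball on which one bubble controls the solution is a version of the radius of influence in the scalar theory; see \cite{DHR, DL, Pr}.
Pohozaev identities were used to find the rate and location of a single bubble in \cite{G, CK}.
Heights are compared through masses in \cite[Section 3]{KM} as well, after the bubbles have been separated.
The exclusion of several bubbles for $p \ge \frac{N}{N-2}$ follows \cite{GT}.
The gain here comes from starting at the highest bubble, and from an evaluation of the Pohozaev identities that covers all $p$ at once.

\subsection{Main theorems}
The following hypothesis is in force throughout the paper.
\begin{assum}\label{assum}
Let $N \ge 3$, let $\Omega \subset \R^N$ be smooth, bounded and convex, and let $\max\{1,\frac{2}{N-2}\} < p < \frac{N+2}{N-2}$.
Let $0 < \e_n \to 0$ and $q_n = q_{\e_n}$, and let $(u_n,v_n)$ be solutions of \eqref{eq:LE} with $q = q_n$ such that
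\begin{equation}\label{eq:energy}
\|u_n\|_{W^{2,\frac{p+1}{p}}(\Omega)} + \|v_n\|_{W^{2,\frac{q_n+1}{q_n}}(\Omega)} \le C.
\end{equation}
\end{assum}
We write $M_n = \|u_n\|_{L^\infty(\Omega)}$ and
\[a = \frac{N}{q_0+1}, \quad b = \frac{N}{p+1}, \quad \alpha_n = \frac{2(p+1)}{pq_n-1}, \quad \beta_n = \frac{2(q_n+1)}{pq_n-1}.\]
The standard bubble $(U,V)$ is the positive radial ground state of
\begin{equation}\label{eq:entire}
-\Delta U = V^p, \quad -\Delta V = U^{q_0} \quad \text{in } \R^N
\end{equation}
with $U(0) = 1$. We set $b_{N,p} = \lim_{|y| \to \infty} |y|^{N-2}V(y)$ and
\[E = \int_{\R^N} U^{q_0+1}, \qquad A_1 = \int_{\R^N} U^{q_0}, \qquad
A_2 = \begin{cases}
\int_{\R^N} V^p &\text{if } p > \frac{N}{N-2},\\
|\Sph|\, b_{N,p}^p &\text{if } p = \frac{N}{N-2},\\
0 &\text{if } p < \frac{N}{N-2}.
\end{cases}\]
The best constant in the inequality $S\|u\|_{L^{q_0+1}(\R^N)}^{(p+1)/p} \le \int_{\R^N} |\Delta u|^{(p+1)/p}$ is $S = E^{\frac{pq_0-1}{p(q_0+1)}}$.
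Finally, $G$ and $\tau$ are the Green's function and the Robin function of $\Omega$.

The first theorem gives the decomposition into bubbles.
\begin{thm}\label{thm:1}
Along a subsequence, there are $k \ge 1$ distinct points $\xi_1, \ldots, \xi_k \in \Omega$ and local maximum points $x_{in} \to \xi_i$ of $u_n$, with $u_n(x_{1n}) = M_n$, that have the following properties.

\medskip \noindent \textnormal{(1)} The pair $(u_n,v_n)$ tends to $(0,0)$ weakly, but not strongly, in $W^{2,(p+1)/p}(\Omega) \times W^{2,(q_0+1)/q_0}(\Omega)$.
Moreover, $\int_\Omega u_n^{q_n+1} = \int_\Omega v_n^{p+1} \to kE$.

\medskip \noindent \textnormal{(2)} We have $u_n(x_{in}) \to \infty$ for each $i$, and $u_n, v_n \to 0$ in $C^1_\loc(\ovom \setminus \{\xi_1, \ldots, \xi_k\})$.

\medskip \noindent \textnormal{(3)} With $\lambda_{in} = u_n^{1/\alpha_n}(x_{in})$, the limit $\delta_i = \lim_{n \to \infty} \lambda_{1n}/\lambda_{in}$ exists in $[1,\infty)$, and
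\[\left(\lambda_{in}^{-\alpha_n} u_n(x_{in} + \lambda_{in}^{-1}\,\cdot\,),\ \lambda_{in}^{-\beta_n} v_n(x_{in} + \lambda_{in}^{-1}\,\cdot\,)\right) \to (U,V) \quad \text{in } C^2_\loc(\R^N).\]
\end{thm}

The next two theorems give the rates and locations along this subsequence.
\begin{thm}\label{thm:2}
Let $p < \frac{N}{N-2}$. Let $\wtg$ be the solution of
\begin{equation}\label{eq:wtg}
-\Delta \wtg = \bigg(\sum_{j=1}^k \delta_j^a\, G(\cdot,\xi_j)\bigg)^p \quad \text{in } \Omega, \qquad \wtg = 0 \quad \text{on } \pa\Omega,
\end{equation}
and let $\wth_i$ be its regular part at $\xi_i$, defined in \eqref{eq:wth}.

\medskip \noindent \textnormal{(1)} For each $i$, we have $\nabla \wth_i(\xi_i) = 0$.

\medskip \noindent \textnormal{(2)} For each $i$,
\[\lim_{n \to \infty} \e_n u_n^{p+1}(x_{in}) = a E^{-1} A_1^{p+1} \delta_i^{-ap}\, \wth_i(\xi_i).\]
In particular, $\delta_i^a \wth_i(\xi_i)$ does not depend on $i$.

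\medskip \noindent \textnormal{(3)} In $C^1_\loc(\ovom \setminus \{\xi_1, \ldots, \xi_k\})$, we have $M_n v_n \to A_1 \sum_{j} \delta_j^a G(\cdot,\xi_j)$ and $M_n^p u_n \to A_1^p \wtg$.
\end{thm}

\begin{thm}\label{thm:3}
Let $p \ge \frac{N}{N-2}$. Then $k = 1$ and $\|u_n\|_{L^{q_n+1}(\Omega)}^{-(p+1)/p} \int_\Omega |\Delta u_n|^{(p+1)/p} \to S$. Set
\[\omega_n = M_n^{\frac{N}{(N-2)p-2}} \quad \text{if } p > \tfrac{N}{N-2}, \qquad
\omega_n = \frac{N-2}{p+1}\, \frac{M_n^{\frac{N}{N-2}}}{\log M_n} \quad \text{if } p = \tfrac{N}{N-2}.\]

\noindent \textnormal{(1)} We have $\nabla \tau(\xi_1) = 0$.

\medskip \noindent \textnormal{(2)} We have $\lim_{n \to \infty} \e_n M_n \omega_n = (N-2) E^{-1} A_1 A_2\, \tau(\xi_1)$.

\medskip \noindent \textnormal{(3)} In $C^1_\loc(\ovom \setminus \{\xi_1\})$, we have $M_n v_n \to A_1 G(\cdot,\xi_1)$ and $\omega_n u_n \to A_2 G(\cdot,\xi_1)$.
\end{thm}

\begin{remark}
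(1) For $N \ge 4$ and $p > \max\{1,\frac{3}{N-2}\}$, these are Theorems 1.2--1.4 of \cite{KM}, with the same constants; we use the numbering of the arXiv version.
Whether the conditions $N \ge 4$ and $p > \frac{3}{N-2}$ can be dropped is asked in \cite[Remark 1.6 (3)]{KM}.
Theorem 1.2 there also allows a compact alternative, which \cite{Mi} rules out.
Theorem 1.4 (1) there has $\tilde\tau$ in place of $\tau$; this is a misprint, as $\tilde\tau$ is defined only for $p < \frac{N}{N-2}$.
The existence result \cite[Theorem 1.5]{KM} is a separate matter, and we do not discuss it.

\medskip \noindent (2) We use no result of \cite{KM}. Apart from textbook facts, we quote the moving plane method, the classification and decay of finite energy solutions of \eqref{eq:entire},
the nonexistence theorem of \cite{Mi}, and the convexity of $\tau$.

\medskip \noindent (3) Condition \eqref{eq:energy} is used only in Lemma \ref{lemma:peak}, to classify entire solutions.
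The recent preprint \cite[Theorem 1.1]{GHPY} classifies all positive solutions of \eqref{eq:entire} with no integrability assumption.
Granting it, the three theorems hold without \eqref{eq:energy}, as anticipated in a footnote of \cite{KM}. Nothing below depends on that preprint.
\end{remark}

\subsection{Structure of the paper}
Section \ref{sec:pre} collects the classical tools.
Section \ref{sec:peak} contains the two main steps, Lemma \ref{lemma:balance} and Proposition \ref{prop:key}, and the proof of Theorem \ref{thm:1}.
Theorems \ref{thm:2} and \ref{thm:3} are proved in Section \ref{sec:loc}.

\subsection{Notations}
\noindent - $B(x,r)$ is the open ball with center $x$ and radius $r$, and $B_r = B(0,r)$.

\noindent - $\nu$ is the outward unit normal, $u_\nu = \nabla u \cdot \nu$, and $d(x) = \dist(x,\pa\Omega)$.

\noindent - $\dirac_\xi$ is the Dirac mass at $\xi$.

\noindent - $C$ and $c$ are positive constants independent of $n$. Subsequences are not relabeled.

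\section{Preliminary results}\label{sec:pre}
\subsection{Algebraic relations}
Put $\sigma = (N-2)p-2 > 0$ and $s = N-(N-2)p$. From \eqref{eq:qe},
\begin{equation}\label{eq:alg1}
a+b = s+\sigma = N-2, \quad a < b, \quad \sigma = a(p+1), \quad b-s = ap,
\end{equation}
\begin{equation}\label{eq:alg2}
p\beta_n = \alpha_n+2, \quad q_n\alpha_n = \beta_n+2, \quad \alpha_n(q_n+1) = \beta_n(p+1) = \frac{2N}{2-\e_n}.
\end{equation}
In particular, $\alpha_n = a+O(\e_n)$ and $\beta_n = b+O(\e_n)$.
The map $(u,v) \mapsto (\ell^{-\alpha_n}u(\cdot/\ell), \ell^{-\beta_n}v(\cdot/\ell))$ preserves the equations.
For $\ell \ge 1$, it does not increase $\int u^{q_n+1}$ or $\int v^{p+1}$.

To handle all $p$ together, we define, for $R \ge 2$,
\[\kappa(R) = \begin{cases}
1 &\text{if } p > \frac{N}{N-2},\\
\log R &\text{if } p = \frac{N}{N-2},\\
R^s &\text{if } p < \frac{N}{N-2},
\end{cases}
\qquad \text{and} \qquad
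\theta = \lim_{R \to \infty} \frac{R^s}{\kappa(R)} = \begin{cases}
0 &\text{if } p \ge \frac{N}{N-2},\\
1 &\text{if } p < \frac{N}{N-2}.
\end{cases}\]

\subsection{Green's function and superharmonic functions}
Let $\Gamma(x) = \gamma_N|x|^{2-N}$ be the fundamental solution of $-\Delta$. We write $G(x,y) = \Gamma(x-y) - H(x,y)$, so that $\tau(x) = H(x,x)$.

Suppose that $\theta = 1$, so that $0 < s < 2$ and $0 < \sigma < N-2$. The constants $\tga_1 = \frac{\gamma_N^p}{s\sigma}$ and $\tga_2 = -\frac{p\gamma_N^{p-1}}{s(s+N-2)}$ satisfy
\begin{equation}\label{eq:tga}
\tga_1|x|^{-\sigma} = \Gamma * \Gamma^p \quad \text{and} \quad -\Delta(\tga_2|x|^s) = p\Gamma^{p-1} \quad \text{in } \R^N.
\end{equation}
With $\Lambda_i = \delta_i^a \tau(\xi_i) - \sum_{j \ne i} \delta_j^a G(\xi_i,\xi_j)$, we set
\begin{equation}\label{eq:wth}
\wth_i(x) = \tga_1 \delta_i^{ap} |x-\xi_i|^{-\sigma} - \tga_2 \Lambda_i \delta_i^{a(p-1)} |x-\xi_i|^s - \wtg(x).
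\end{equation}
The proof will show that $\wth_i$ is of class $C^1$ near $\xi_i$.
In \cite{KM} the middle term is omitted when $p < \frac{N-1}{N-2}$. Then $s > 1$, so this changes neither $\wth_i(\xi_i)$ nor $\nabla\wth_i(\xi_i)$.

We need two standard facts; see \cite[Theorem 4.1.9]{Ho} and \cite[Chapter 4]{AG}.

\medskip \noindent (S1) Let $z_n \ge 0$ be superharmonic in a domain $D$, or in subdomains exhausting $D$, and bounded in $L^1$ on some ball.
Then a subsequence converges in $L^1_\loc(D)$ to a nonnegative superharmonic function $z$, and $-\Delta z_n \to -\Delta z$ weakly as measures.

\medskip \noindent (S2) If $z \ge 0$ is superharmonic in $\R^N$, then $z - \Gamma * (-\Delta z)$ is a nonnegative constant.

\subsection{The standard bubble}
The next lemma combines the symmetry theorem of Chen, Li and Ou \cite{CLO} with the uniqueness and decay theorem of Hulshof and van der Vorst \cite{HV}.
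The former is stated for the integral form of \eqref{eq:entire}, which follows from (S2).
\begin{lemma}\label{lemma:bubble}
Every positive solution of \eqref{eq:entire} in $L^{q_0+1}(\R^N) \times L^{p+1}(\R^N)$ has the form
$(\ell^a U(\ell(\cdot-z)), \ell^b V(\ell(\cdot-z)))$ with $\ell > 0$ and $z \in \R^N$.
The functions $U$ and $V$ are radial and strictly decreasing, $0 < b_{N,p} < \infty$, and $U(y) \le C|y|^{2-N}\kappa(|y|)$ for $|y| \ge 2$.
\end{lemma}
We have $(N-2)q_0 > N$ and $\sigma q_0 = N\frac{(p+1)q_0}{q_0+1} > N$. Hence there is $\eta > 0$ such that
\begin{equation}\label{eq:decay}
U^q(y) \le C(1+|y|)^{-N-2\eta} \quad \text{for all } q \text{ near } q_0.
\end{equation}
Integrating the radial equations $-|\Sph|r^{N-1}V'(r) = \int_{B_r} U^{q_0}$ and $-|\Sph|r^{N-1}U'(r) = \int_{B_r} V^p$ from infinity, we get, for $x \ne 0$ and $R \to \infty$,
\begin{equation}\label{eq:tail}
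R^{N-2}V(Rx) \to A_1\Gamma(x), \qquad \frac{R^{N-2}}{\kappa(R)}U(Rx) \to U_\infty(x) := \begin{cases}
A_2\Gamma(x) &\text{if } \theta = 0,\\
\tga_1 A_1^p |x|^{-\sigma} &\text{if } \theta = 1.
\end{cases}
\end{equation}
Note that $U_\infty = \Gamma * (A_2\dirac_0 + \theta(A_1\Gamma)^p)$ in both cases.

\subsection{Local Pohozaev identities}
Define the bilinear forms
\begin{align*}
P_r(u,v) &= \int_{\pa B_r} \left[r\left(2u_\nu v_\nu - \nabla u \cdot \nabla v\right) + a\,u v_\nu + b\,v u_\nu\right] dS,\\
T_r(u,v) &= \int_{\pa B_r} \left[u_\nu \nabla v + v_\nu \nabla u - (\nabla u \cdot \nabla v)\nu\right] dS.
\end{align*}
\begin{lemma}
Let $u, v > 0$ solve $-\Delta u = v^p$ and $-\Delta v = u^{q_n}$ near $\overline{B_r}$, and put $F = \frac{v^{p+1}}{p+1} + \frac{u^{q_n+1}}{q_n+1}$. Then
\begin{equation}\label{eq:poho}
P_r(u,v) + r\int_{\pa B_r} F\,dS = \e_n \int_{B_r} u^{q_n+1} \quad \text{and} \quad T_r(u,v) + \int_{\pa B_r} F\nu\,dS = 0.
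\end{equation}
\end{lemma}
\begin{proof}
For a vector field $X$, let $J_X = (X \cdot \nabla u)\nabla v + (X \cdot \nabla v)\nabla u + (F - \nabla u \cdot \nabla v)X$.
If $X$ is constant, then $\operatorname{div} J_X = 0$.
If $X(x) = x$, then $\operatorname{div}(J_X + a\,u\nabla v + b\,v\nabla u) = \e_n u^{q_n+1}$, because $a+b = N-2$ and $\frac{N}{q_n+1} = a+\e_n$.
Now integrate over $B_r$.
\end{proof}

\subsection{Estimate near the boundary}
The following lemma is well known \cite{dFLN, G}. We recall the argument.
\begin{lemma}\label{lemma:bdry}
There are $r_0 \in (0,1)$ and a compact set $K \subset \Omega$ such that
\[u_n(x) \le C\int_K u_n \le C \quad \text{and} \quad v_n(x) \le C\int_K v_n \le C \quad \text{whenever } d(x) \le r_0.\]
\end{lemma}
\begin{proof}
Choose $r_0$ so that $\Omega$ has an interior tangent ball of radius $4r_0$ at each boundary point. Then $\Omega$ is a union of balls of this radius.
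For a unit vector $e$, let $h(e) = \max_{\ovom} x \cdot e$. If $t \ge h(e)-4r_0$, all these balls have their centers in $\{x \cdot e \le t\}$.
So the reflection $x \mapsto x^t$ in the plane $\{x \cdot e = t\}$ maps the cap $\Omega \cap \{x \cdot e > t\}$ into $\Omega$.
The moving plane method for cooperative systems \cite{T, dF} then gives $u_n(x) \le u_n(x^t)$ and $v_n(x) \le v_n(x^t)$ in this cap for all $t > h(e)-4r_0$.

Let $d(x) \le r_0$, and let $e_0$ be the outward normal at the nearest boundary point. By convexity, $h(e_0) - x \cdot e_0 = d(x)$.
Thus $h(e) - x \cdot e \le 2r_0$ whenever $|e-e_0| \le r_0/\operatorname{diam}\Omega$.
For these $e$ and for $r_0 \le l \le 2r_0$, we obtain $u_n(x) \le u_n(x-le)$ and $v_n(x) \le v_n(x-le)$.
The points $x-le$ fill a subset of $K = \{d \ge r_0/2\}$ of fixed measure. This proves the first inequality for each function.

Finally, let $\varphi > 0$ be the first Dirichlet eigenfunction with $\int_\Omega \varphi = 1$.
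By Jensen's inequality, $(\int v_n\varphi)^p \le C\int u_n\varphi$ and $(\int u_n\varphi)^{q_n} \le C\int v_n\varphi$. So both integrals are bounded.
\end{proof}

\section{Pointwise estimates near the peaks}\label{sec:peak}
\subsection{Peaks}
Let $w_n = \max\{u_n^{1/\alpha_n}, v_n^{1/\beta_n}\}$.
\begin{definition}
A sequence $\{x_n\}$ of local maximum points of $u_n$ is a \emph{peak} if its \emph{height} $\lambda_n = u_n^{1/\alpha_n}(x_n)$ tends to infinity and
\[(U_n,V_n) := \left(\lambda_n^{-\alpha_n} u_n(x_n + \lambda_n^{-1}\,\cdot\,),\ \lambda_n^{-\beta_n} v_n(x_n + \lambda_n^{-1}\,\cdot\,)\right) \to (U,V) \quad \text{in } C^2_\loc(\R^N).\]
A peak is \emph{dominant} if $M_n \le Cu_n(x_n)$.
\end{definition}
By Lemma \ref{lemma:bdry}, a peak satisfies $d(x_n) > r_0$ for large $n$. Peaks are produced by the usual selection argument; cf. \cite{LZ, PQS}.
\begin{lemma}\label{lemma:peak}
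\textnormal{(1)} Let $y_n \in \Omega$ and $0 < r_n \le 1$ satisfy $r_n w_n(y_n) \to \infty$.
Along a subsequence, there is a peak with $|x_n-y_n| \le r_n$ and $\lambda_n \ge c\,w_n(y_n)$.

\noindent \textnormal{(2)} Along a subsequence, global maximum points of $u_n$ form a peak.
\end{lemma}
\begin{proof}
(1) Let $z_n$ maximize $(r_n-|z-y_n|)w_n(z)$ over $\ovom \cap \overline{B(y_n,r_n)}$. Put $d_n = r_n-|z_n-y_n|$ and $\ell_n = w_n(z_n)$.
Then $\ell_n \ge w_n(y_n) \to \infty$, $d_n\ell_n \to \infty$, and $w_n \le 2\ell_n$ in $\Omega \cap B(z_n,d_n/2)$. Also, $d(z_n) > r_0$ by Lemma \ref{lemma:bdry}.
By elliptic estimates, the solutions rescaled by $\ell_n$ around $z_n$ subconverge in $C^2_\loc(\R^N)$ to a nonzero nonnegative solution of \eqref{eq:entire}.
It is positive by the strong maximum principle, and it lies in $L^{q_0+1} \times L^{p+1}$ by \eqref{eq:energy} and Fatou's lemma.
So it has the form given in Lemma \ref{lemma:bubble}, and its first component has a strict maximum at $z$.
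Therefore $u_n$ has local maximum points $x_n = z_n + \ell_n^{-1}(z+o(1))$ with $\lambda_n/\ell_n \to \ell$. They form the required peak.

(2) Suppose that $w_n$ is bounded along a subsequence. Then $(u_n,v_n)$ subconverges in $C^2(\ovom)$.
The limit is nonzero since $M_n \le C\|v_n\|_{L^\infty}^p \le CM_n^{pq_n}$. It thus solves \eqref{eq:LE} with $q = q_0$, contrary to \cite{Mi}.
Hence $\max w_n \to \infty$. Applying (1) at a maximum point of $w_n$, we obtain $\max w_n \le CM_n^{1/\alpha_n}$.
So the solutions rescaled by $M_n^{1/\alpha_n}$ around a global maximum point of $u_n$ are bounded.
As in (1), they subconverge to a solution from Lemma \ref{lemma:bubble}. Its first component has maximum $1$ at the origin, so it is $(U,V)$.
\end{proof}

\subsection{Blow-downs}
Fix a peak and numbers $R_n \to \infty$, and let $r_n = R_n/\lambda_n$. Guided by \eqref{eq:tail}, we define the \emph{blow-down}
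\[\hu_n(x) = \frac{R_n^{N-2}}{\kappa(R_n)}\, U_n(R_nx), \quad \hv_n(x) = R_n^{N-2}\, V_n(R_nx) \quad \text{for } x_n + r_nx \in \Omega.\]
It satisfies
\begin{equation}\label{eq:hat}
-\Delta \hu_n = g_n := \frac{R_n^s}{\kappa(R_n)}\, \hv_n^p, \qquad -\Delta \hv_n = f_n := R_n^N U_n^{q_n}(R_n\,\cdot\,).
\end{equation}
Let $\{x_n'\}$ be any peak, with height $\lambda_n'$, and let $X_n = \{x: x_n + r_nx \in B(x_n',1/\lambda_n')\}$. By \eqref{eq:alg2},
\begin{equation}\label{eq:mass}
\int_{X_n} f_n = \lambda_n^{N-2-\beta_n} \int_{B(x_n',1/\lambda_n')} u_n^{q_n} = (m+o(1)) \left(\frac{\lambda_n}{\lambda_n'}\right)^{N-2-\beta_n}, \quad \text{where } m = \int_{B_1} U^{q_0}.
\end{equation}
The exponent tends to $a > 0$, so lower peaks carry more mass.

Away from the peaks, $L^1$ bounds on the blow-down become pointwise bounds.
\begin{lemma}\label{lemma:linear}
Let $D$ be an open set such that $x_n + r_nD \subset \Omega$ and $r_nw_n \le C$ on $x_n + r_nD$. Then $f_n \le o(1)\hu_n$ uniformly on $D$.
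If moreover $\hu_n$ and $\hv_n$ are bounded in $L^1(D)$, then they are bounded in $C^{1,1/2}_\loc(D)$.
\end{lemma}
\begin{proof}
Let $t_n = R_n^{\alpha_n-\beta_n}\kappa(R_n)$. Since $a-b < 0$ and $a-b+s = -a(p-1) < 0$, we have $t_n \to 0$.
By assumption, $U_n(R_nx) \le CR_n^{-\alpha_n}$ and $V_n(R_nx) \le CR_n^{-\beta_n}$ for $x \in D$. Thus \eqref{eq:alg2} gives
\[f_n = R_n^2\kappa(R_n)\, U_n^{q_n-1}(R_n\,\cdot\,)\, \hu_n \le Ct_n\hu_n, \qquad
g_n = \frac{R_n^2}{\kappa(R_n)}\, V_n^{p-1}(R_n\,\cdot\,)\, \hv_n \le \frac{C}{t_n}\hv_n.\]
So $z_n = \hv_n + t_n\hu_n$ satisfies $-\Delta z_n \le Cz_n$.
By the local maximum principle \cite[Theorem 9.20]{GiT}, $\hv_n$ is locally bounded.
Then $g_n$ is locally bounded by \eqref{eq:hat}, hence so is $\hu_n$, and hence so is $f_n$. The $W^{2,t}$ estimates finish the proof.
\end{proof}

\subsection{The balance laws}
We now evaluate the Pohozaev identities on a ball where the bubble controls the solution.
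\begin{lemma}\label{lemma:balance}
Let $\rho > 0$, and suppose that $(U_n,V_n)$ is defined and satisfies $U_n \le 2U$ and $V_n \le 2V$ on $\overline{B_{\rho R_n}}$.
Along a subsequence, $(\hu_n,\hv_n)$ converges in $L^1(B_\rho)$ and in $C^1_\loc(B_\rho \setminus \{0\})$ to a solution $(u_*,v_*)$ of
\begin{equation}\label{eq:limit}
-\Delta u_* = A_2\dirac_0 + \theta v_*^p, \quad -\Delta v_* = A_1\dirac_0 \quad \text{in } B_\rho.
\end{equation}
The functions
\begin{equation}\label{eq:h}
h_2 = v_* - A_1\Gamma \quad \text{and} \quad h_1 = u_* - U_\infty - \theta\,\tga_2 A_1^{p-1} h_2(0)|x|^s
\end{equation}
belong to $C^1(B_\rho)$, where the last term is absent if $\theta = 0$. They satisfy
\begin{gather}
E \lim_{n \to \infty} \frac{\e_n R_n^{N-2}}{\kappa(R_n)} = -aA_1h_1(0) - bA_2h_2(0), \label{eq:dil}\\
A_1\nabla h_1(0) + A_2\nabla h_2(0) = 0. \label{eq:tra}
\end{gather}
\end{lemma}
\begin{proof}
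\textbf{Step 1: The limit.} Write $B = B_{\rho R_n}$. By Lemma \ref{lemma:bubble}, $\hu_n + \hv_n \le C|x|^{2-N}$ in $B_\rho$.
By \eqref{eq:decay} and dominated convergence, $\int_{B_\rho} f_n = \int_B U_n^{q_n} \to A_1$, while $f_n \to 0$ uniformly away from the origin.
By \eqref{eq:hat}, $g_n$ is bounded away from the origin. This gives the stated convergence and the equation for $v_*$.

If $\theta = 1$, then $g_n = \hv_n^p \le C|x|^{-(N-2)p} \in L^1(B_\rho)$, so $g_n \to v_*^p$ in $L^1(B_\rho)$.
If $\theta = 0$, then $g_n \to 0$ uniformly away from the origin, and it remains to check that
\[\int_{B_\rho} g_n = \frac{1}{\kappa(R_n)} \int_B V_n^p \to A_2.\]
For $p > \frac{N}{N-2}$, this is dominated convergence. Let $p = \frac{N}{N-2}$.
By \eqref{eq:decay} and local uniform convergence, $|U_n^{q_n}\mathbf{1}_B - U^{q_0}| \le o(1)(1+|y|)^{-N-\eta}$ in $\R^N$.
Since $\Gamma * (1+|y|)^{-N-\eta} \le CV$, it follows that $\Gamma * (U_n^{q_n}\mathbf{1}_B) = (1+o(1))V$ uniformly.
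The difference between $V_n$ and this potential is harmonic in $B$, and is $O(R_n^{2-N})$ on $\pa B$.
Thus $V_n = (1+o(1))V + O(R_n^{2-N})$ in $B$, and
\[\|V_n\|_{L^p(B)} = (1+o(1))\|V\|_{L^p(B)} + O(1) = (1+o(1))(A_2\log R_n)^{1/p}.\]
This proves \eqref{eq:limit}.

The function $h_2$ is harmonic in $B_\rho$, and so is $h_1$ if $\theta = 0$. If $\theta = 1$, then \eqref{eq:tga} and Taylor's formula give
\[-\Delta h_1 = (A_1\Gamma+h_2)^p - (A_1\Gamma)^p - p\,h_2(0)(A_1\Gamma)^{p-1} = O\left(|x|\Gamma^{p-1} + \Gamma^{p-2}\right) = O(|x|^{s-1})\]
near the origin. As $s > 0$, the right-hand side is in $L^t_\loc(B_\rho)$ for some $t > N$. Hence $h_1 \in C^1(B_\rho)$.

\medskip \noindent \textbf{Step 2: The identities.} Fix $r \in (0,\rho)$ and apply \eqref{eq:poho} to $(U_n,V_n)$ on $B_{rR_n}$. After rescaling, it reads
\[P_r(\hu_n,\hv_n) + r\int_{\pa B_r} F_n\,dS = \frac{\e_nR_n^{N-2}}{\kappa(R_n)} \int_{B_{rR_n}} U_n^{q_n+1}, \qquad
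T_r(\hu_n,\hv_n) + \int_{\pa B_r} F_n\nu\,dS = 0,\]
where $F_n = \frac{\hv_ng_n}{p+1} + \frac{\hu_nf_n}{q_n+1}$.
On $\pa B_r$, $F_n$ tends uniformly to $F_* = \frac{\theta}{p+1}v_*^{p+1}$. Also, $\int_{B_{rR_n}} U_n^{q_n+1} \to E$.
So the left-hand side $L$ of \eqref{eq:dil} exists and is finite, and for every $r \in (0,\rho)$,
\begin{equation}\label{eq:flux}
P_r(u_*,v_*) + r\int_{\pa B_r} F_*\,dS = L, \qquad T_r(u_*,v_*) + \int_{\pa B_r} F_*\nu\,dS = 0.
\end{equation}

We let $r \to 0$. Suppose that $h$ is of class $C^1$, and that $\psi$ is radial with $|\Sph|r^{N-1}\psi'(r) \to -A$ and $r^{N-1}\psi(r) \to 0$. Directly from the definitions,
\[P_r(h,\psi) \to -aAh(0), \quad P_r(\psi,h) \to -bAh(0), \quad T_r(h,\psi) = T_r(\psi,h) \to -A\nabla h(0).\]
This applies to $\psi = A_1\Gamma$ with $A = A_1$, and to $\psi = \phi := u_*-h_1$ with $A = A_2$.
Moreover, $P_r(h_1,h_2)$ and $T_r(h_1,h_2)$ tend to zero, and $T_r(\phi,\Gamma) = 0$ by symmetry.
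If $\theta = 1$, the oscillation of $F_*$ on $\pa B_r$ is $O(r\Gamma^p)$, so $\int_{\pa B_r} F_*\nu\,dS = O(r^s)$.
The second identity in \eqref{eq:flux} therefore yields \eqref{eq:tra}.

Let $-\mu < 0$ be the degree of homogeneity of $U_\infty$, that is, $\mu = N-2$ if $\theta = 0$ and $\mu = \sigma$ if $\theta = 1$.
For every $j$, the quantity $P_r(|x|^j,\Gamma)$ is a constant multiple of $r^j$.
If $\theta = 1$, then $r\int_{\pa B_r} F_*\,dS$ is a constant multiple of $r^{-\sigma}$ plus $O(r^s)$.
So the first identity in \eqref{eq:flux} takes the form
\[L = c_0r^{-\mu} - aA_1h_1(0) - bA_2h_2(0) + o(1) \quad \text{as } r \to 0\]
with a real constant $c_0$. Since $L$ is finite and independent of $r$, we must have $c_0 = 0$. This gives \eqref{eq:dil}.
\end{proof}

\subsection{Dominant peaks}
The next proposition excludes towers and clusters of bubbles in one step.
\begin{prop}\label{prop:key}
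For every dominant peak, there is $\rho \in (0,r_0)$ such that $U_n \le 2U$ and $V_n \le 2V$ on $\overline{B_{\rho\lambda_n}}$ for all large $n$.
\end{prop}
\begin{proof}
Let $R_n$ be the largest number in $(0,r_0\lambda_n]$ such that $U_n \le 2U$ and $V_n \le 2V$ on $\overline{B_{R_n}}$. Then $R_n \to \infty$.
Suppose that $r_n = R_n/\lambda_n \to 0$ along a subsequence. By maximality,
\begin{equation}\label{eq:touch}
\max_{\pa B_{R_n}} \max\left\{\frac{U_n}{U}, \frac{V_n}{V}\right\} = 2.
\end{equation}
Lemma \ref{lemma:balance} applies with $\rho = 1$. The domains of the blow-downs exhaust $\R^N$.
By (S1), we may assume that $(\hu_n,\hv_n) \to (u_*,v_*)$ in $L^1_\loc(\R^N)$ and almost everywhere, where $u_*$ and $v_*$ are nonnegative and superharmonic.

\medskip \noindent \textbf{Step 1: The limit is $(U_\infty, A_1\Gamma)$.} By \eqref{eq:limit}, \eqref{eq:hat} and Fatou's lemma,
\[-\Delta v_* \ge A_1\dirac_0 \quad \text{and} \quad -\Delta u_* \ge A_2\dirac_0 + \theta v_*^p \quad \text{in } \R^N.\]
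By (S2), the function $v_*-A_1\Gamma$ is nonnegative and superharmonic in $\R^N$. The same is then true of $u_*-U_\infty$, and
\begin{equation}\label{eq:rigid}
-\Delta(u_*-U_\infty) \ge \theta\left(v_*^p - (A_1\Gamma)^p\right) \ge 0.
\end{equation}
By \eqref{eq:h}, these two functions are continuous at the origin, with values $h_2(0) \ge 0$ and $h_1(0) \ge 0$.
The left-hand side of \eqref{eq:dil} is nonnegative, so $h_1(0) = 0$ and $A_2h_2(0) = 0$.
The strong maximum principle gives $u_* = U_\infty$. If $\theta = 0$, then $A_2 > 0$, and it also gives $v_* = A_1\Gamma$.
If $\theta = 1$, the same conclusion follows from \eqref{eq:rigid}.

\medskip \noindent \textbf{Step 2: The convergence is uniform on $\pa B_1$.} By Step 1, $f_n \to A_1\dirac_0$ weakly in $\R^N$. In particular,
\begin{equation}\label{eq:nomass}
\int_{B_3 \setminus B_{1/8}} f_n \to 0.
\end{equation}
Let $D = \{\frac12 < |x| < 2\}$. We claim that $r_nw_n \le C$ on $x_n + r_nD$.
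Otherwise Lemma \ref{lemma:peak} (1), with radius $r_n/4$, provides a peak $\{x_n'\}$ with $\frac14r_n \le |x_n'-x_n| \le \frac94r_n$ and $r_n\lambda_n' \to \infty$.
The set $X_n$ in \eqref{eq:mass} then lies in $B_3 \setminus B_{1/8}$.
Since $\{x_n\}$ is dominant, $\lambda_n' \le C\lambda_n$. So \eqref{eq:mass} gives $\int_{X_n} f_n \ge c$, contrary to \eqref{eq:nomass}.

By Lemma \ref{lemma:linear}, $(\hu_n,\hv_n) \to (U_\infty,A_1\Gamma)$ uniformly on $\pa B_1$.
In view of \eqref{eq:tail}, this means that $U_n/U \to 1$ and $V_n/V \to 1$ uniformly on $\pa B_{R_n}$, which contradicts \eqref{eq:touch}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}\label{subsec:thm1}
For a peak $\{x_{in}\}$ of height $\lambda_{in}$, we put
\[\hu_{in} = \frac{\lambda_{in}^{N-2-\alpha_n}}{\kappa(\lambda_{in})}\, u_n, \quad \hv_{in} = \lambda_{in}^{N-2-\beta_n}\, v_n \quad \text{in } \Omega.\]
Up to a translation by $x_{in}$, this is the blow-down with $R_n = \lambda_{in}$ and $r_n = 1$. Both normalizing factors tend to infinity, by \eqref{eq:alg1}.
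If the peak is dominant, then Proposition \ref{prop:key} gives a radius $\rho_i$ for which Lemma \ref{lemma:balance} applies.
In particular, $\hu_{in}$ and $\hv_{in}$ are at most $C|x-x_{in}|^{2-N}$ in $B(x_{in},\rho_i)$, and so
\begin{equation}\label{eq:neck}
w_n \to 0 \quad \text{uniformly on } B(x_{in},\rho_i) \setminus B(x_{in},r) \text{ for each } r > 0.
\end{equation}
Also, \eqref{eq:dil} shows that $\e_n \le C\lambda_{in}^{2-N}\kappa(\lambda_{in})$. Hence $\e_n\log\lambda_{in} \to 0$, that is,
\begin{equation}\label{eq:le}
\lambda_{in}^{\e_n} \to 1.
\end{equation}

\medskip \noindent \textbf{Step 1: Selection of the peaks.}
Let $x_{1n} \to \xi_1$ be the peak of global maximum points from Lemma \ref{lemma:peak} (2). It is dominant.
Thus $\hu_{1n}$ and $\hv_{1n}$ are bounded in $L^1$ near $\xi_1$.
By (S1), we may assume that they converge in $L^1_\loc(\Omega)$ to functions $u_0$ and $v_0$, and that
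\begin{equation}\label{eq:total}
\int_{\{d \ge r_0/2\}} (-\Delta\hv_{1n}) \le C_0.
\end{equation}
By \eqref{eq:mass} and \eqref{eq:total}, the height of any peak satisfies $\lambda_n' \le \lambda_{1n} \le C\lambda_n'$. So \emph{every peak is dominant}.

Suppose that peaks $x_{in} \to \xi_i$, $1 \le i \le j$, with distinct limits have been chosen.
If $w_n$ is unbounded on $\Omega \setminus \bigcup_{i \le j} B(\xi_i,\rho_i/2)$, choose $y_n$ in this set with $w_n(y_n) \to \infty$.
Lemma \ref{lemma:peak} (1), with radius $w_n(y_n)^{-1/2}$, then gives a further peak with a new limit.
By \eqref{eq:mass}, each chosen peak contributes at least $m+o(1)$ to the integral in \eqref{eq:total}.
The process therefore stops after $k \le C_0/m$ steps. We may assume that $\lambda_{1n}/\lambda_{in} \to \delta_i \in [1,\infty)$, which proves (3).

\medskip \noindent \textbf{Step 2: Convergence away from the peaks.}
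Let $\Sigma = \{\xi_1, \ldots, \xi_k\}$. By Step 1 and \eqref{eq:neck}, $w_n$ is bounded on compact subsets of $\ovom \setminus \Sigma$.
By Lemma \ref{lemma:linear} in the interior and Lemma \ref{lemma:bdry} near the boundary, so are $\hu_{1n}$ and $\hv_{1n}$.
On these sets, $-\Delta\hu_{1n} = (\theta+o(1))\hv_{1n}^p$, and $0 \le -\Delta\hv_{1n} \le o(1)\hu_{1n}$ by Lemma \ref{lemma:linear}.
Elliptic estimates up to the boundary now yield
\begin{equation}\label{eq:outer}
(\hu_{1n},\hv_{1n}) \to (u_0,v_0) \text{ in } C^1_\loc(\ovom \setminus \Sigma), \qquad -\Delta u_0 = \theta v_0^p \text{ and } \Delta v_0 = 0 \text{ in } \Omega \setminus \Sigma.
\end{equation}
Since the normalizing factors tend to infinity, (2) follows.

\medskip \noindent \textbf{Step 3: The energy.}
By \eqref{eq:alg2}, \eqref{eq:le}, Proposition \ref{prop:key} and dominated convergence, the integral of $u_n^{q_n+1}$ over a small ball around $\xi_i$ tends to $E$.
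Together with (2), this gives
\begin{equation}\label{eq:quant}
\int_\Omega |\Delta u_n|^{\frac{p+1}{p}} = \int_\Omega v_n^{p+1} = \int_\Omega \nabla u_n \cdot \nabla v_n = \int_\Omega u_n^{q_n+1} = \int_\Omega |\Delta v_n|^{\frac{q_n+1}{q_n}} \to kE.
\end{equation}
As $q_n < q_0$, the Calder\'on-Zygmund estimate shows that $(u_n,v_n)$ is bounded in the reflexive space in (1).
It tends to zero almost everywhere, hence weakly. By \eqref{eq:quant}, it does not tend to zero strongly. \qed

\section{Determining the blow-up rates and locations}\label{sec:loc}
We keep the notation of Subsection \ref{subsec:thm1}. By \eqref{eq:alg1},
\begin{equation}\label{eq:ratio}
\frac{\hv_{1n}}{\hv_{in}} \to \delta_i^a, \qquad \frac{\hu_{1n}}{\hu_{in}} \to \begin{cases}
\delta_i^b &\text{if } \theta = 0,\\
\delta_i^{b-s} = \delta_i^{ap} &\text{if } \theta = 1.
\end{cases}
\end{equation}
We combine \eqref{eq:ratio} with \eqref{eq:limit} near each $\xi_i$, and with \eqref{eq:outer} elsewhere. It follows that
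\[-\Delta v_0 = A_1\sum_{j=1}^k \delta_j^a\dirac_{\xi_j} \quad \text{and} \quad -\Delta u_0 = A_2\sum_{j=1}^k \delta_j^b\dirac_{\xi_j} + \theta v_0^p \quad \text{in } \Omega,\]
with zero boundary values. Therefore
\begin{equation}\label{eq:u0v0}
v_0 = A_1\sum_{j=1}^k \delta_j^a G(\cdot,\xi_j), \qquad
u_0 = \begin{cases}
A_2\sum_{j=1}^k \delta_j^b G(\cdot,\xi_j) &\text{if } \theta = 0,\\
A_1^p\,\wtg &\text{if } \theta = 1.
\end{cases}
\end{equation}
By \eqref{eq:le}, we also have
\begin{equation}\label{eq:norm}
u_n(x_{in}) = (1+o(1))\lambda_{in}^a, \quad \hv_{1n} = (1+o(1))M_nv_n, \quad \hu_{1n} = (1+o(1))\frac{\lambda_{1n}^b}{\kappa(\lambda_{1n})}u_n.
\end{equation}
It remains to insert \eqref{eq:u0v0} into the balance laws \eqref{eq:dil}--\eqref{eq:tra} at each peak.

\begin{proof}[Proof of Theorem \ref{thm:2}]
Here $\theta = 1$ and $A_2 = 0$. At the $i$-th peak, the limit in Lemma \ref{lemma:balance} is $(u_*,v_*) = (\delta_i^{-ap}u_0, \delta_i^{-a}v_0)(\xi_i+\cdot\,)$.
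Comparing \eqref{eq:h} with \eqref{eq:wth}, we find
\[h_2(0) = -A_1\delta_i^{-a}\Lambda_i \quad \text{and} \quad h_1 = -A_1^p\delta_i^{-ap}\,\wth_i(\xi_i+\cdot\,).\]
In particular, $\wth_i$ is of class $C^1$ near $\xi_i$, and \eqref{eq:tra} is (1). Identity \eqref{eq:dil} becomes
\[E\lim_{n \to \infty} \e_n\lambda_{in}^\sigma = aA_1^{p+1}\delta_i^{-ap}\,\wth_i(\xi_i).\]
Since $\sigma = a(p+1)$, this is the formula in (2), by \eqref{eq:norm}.
Multiplying it by $\delta_i^\sigma$ gives $E\lim \e_n\lambda_{1n}^\sigma = aA_1^{p+1}\delta_i^a\wth_i(\xi_i)$, whose left-hand side does not depend on $i$.
Finally, $\lambda_{1n}^b/\kappa(\lambda_{1n}) = \lambda_{1n}^{ap} = (1+o(1))M_n^p$, so (3) follows from \eqref{eq:outer}, \eqref{eq:u0v0} and \eqref{eq:norm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Here $\theta = 0$. At the $i$-th peak, \eqref{eq:ratio} and \eqref{eq:u0v0} give
\begin{align*}
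h_1(x-\xi_i) &= A_2\Big[-H(x,\xi_i) + \sum_{j \ne i} (\delta_j/\delta_i)^b\, G(x,\xi_j)\Big],\\
h_2(x-\xi_i) &= A_1\Big[-H(x,\xi_i) + \sum_{j \ne i} (\delta_j/\delta_i)^a\, G(x,\xi_j)\Big].
\end{align*}
Since $\nabla\tau(\xi) = 2\nabla_xH(\xi,\xi)$, identity \eqref{eq:tra} reads
\begin{equation}\label{eq:force}
\delta_i^{N-2}\nabla\tau(\xi_i) = \sum_{j \ne i} c_{ij}\nabla_xG(\xi_i,\xi_j), \quad \text{where } c_{ij} = c_{ji} = \delta_i^a\delta_j^b + \delta_i^b\delta_j^a > 0.
\end{equation}

We show that $k = 1$, following \cite{GT}. By Cardaliaguet and Tahraoui \cite{CT}, the Robin function of a bounded convex domain in $\R^N$, $N \ge 3$, is convex.
Placing the origin at its minimum point, we have $x \cdot \nabla\tau(x) \ge 0$ in $\Omega$.
For $t \ge 1$, we have $\Omega \subset t\Omega$, and so $G(tx,ty) \le G_{t\Omega}(tx,ty) = t^{2-N}G(x,y)$ whenever $tx, ty \in \Omega$.
Differentiating at $t = 1$ and using the symmetry of $G$, we obtain
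\[\xi_i \cdot \nabla_xG(\xi_i,\xi_j) + \xi_j \cdot \nabla_xG(\xi_j,\xi_i) \le (2-N)G(\xi_i,\xi_j) \quad \text{for } i \ne j.\]
Taking the inner product of \eqref{eq:force} with $\xi_i$ and summing over $i$ gives
\[0 \le \sum_{i=1}^k \delta_i^{N-2}\,\xi_i \cdot \nabla\tau(\xi_i) \le (2-N)\sum_{i<j} c_{ij}G(\xi_i,\xi_j).\]
The right-hand side is negative unless $k = 1$. Thus $k = 1$, and \eqref{eq:force} is (1).
By \eqref{eq:quant}, the quotient in the statement tends to $E^{1-\frac{p+1}{p(q_0+1)}} = S$.

Now $h_1(0) = -A_2\tau(\xi_1)$ and $h_2(0) = -A_1\tau(\xi_1)$, so \eqref{eq:dil} becomes
\[E\lim_{n \to \infty} \frac{\e_n\lambda_{1n}^{a+b}}{\kappa(\lambda_{1n})} = (N-2)A_1A_2\,\tau(\xi_1).\]
We have $b/a = N/\sigma$, and $a = \frac{N-2}{p+1}$ when $p = \frac{N}{N-2}$. Hence $\lambda_{1n}^b/\kappa(\lambda_{1n}) = (1+o(1))\omega_n$.
This proves (2), and (3) follows from \eqref{eq:outer}, \eqref{eq:u0v0} and \eqref{eq:norm}.
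\end{proof}

\end{document}
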